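\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand\bA{\mathbb A}
\newcommand\bC{\mathbb C}
\newcommand\bG{\mathbb G}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\cT{\mathcal T}
\newcommand\dotE{\dot{\mathcal E}}
\newcommand\pd{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title[Torelli theorems for the Sylvester tower]
{Torelli theorems for the Sylvester tower\\ of Calabi-Yau $n$-folds}
\author{Claude}
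\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev attached to the Sylvester sequence $2,3,7,43,\dots$ a complete moduli space $\cE_n$ of Calabi-Yau $n$-folds and asked whether the global Torelli theorem holds for them. We prove the generic Torelli theorem for every $n\ge3$. Moreover, the global Torelli theorem holds, in its strong form, outside a closed subset whose codimension grows doubly exponentially with $n$. We also show that the rational Hodge structure fails to determine the variety along a subvariety of dimension $(1-o(1))\dim\cE_n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $s_0,s_1,s_2,s_3,\dotsc=2,3,7,43,\dotsc$ be Sylvester's numbers, so that $s_{k+1}=s_0\dotsb s_k+1$. Fix $n$, put $d=s_0\dotsb s_n$, and give the variable $x_k$ the weight $a_k=d/s_k$. A multi-index $I=(i_0,\dotsc,i_n)$ has weight $|I|=\sum a_ki_k$. We call it \emph{standard} if $0\le i_k\le s_k-2$ for all $k$. Put $\delta_I=d-|I|$, and let $\cI_n$ be the set of standard $I$ with $\delta_I>0$. The polynomials
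\begin{equation}\label{eq:f}
 f_t=x_0^{s_0}+\dotsb+x_n^{s_n}+\sum_{I\in\cI_n}t_Ix^I
\end{equation}
form an affine space $V$, with the $\bG_m$-action $\lambda t=(\lambda^{\delta_I}t_I)$. Let $U_t=(f_t=0)\subset\bA^{n+1}$, let $X_t$ be its closure in $\bP(a_0,\dotsc,a_n,1)$, and let $D_t=X_t\setminus U_t$.

Alexeev \cite{Ale} proved that $X_t$ is a log canonical Calabi-Yau variety for every $t\ne0$ if $n\ge2$, and that $\cE_n=[(V\setminus0)/\bG_m]$ is a connected component of the moduli stack of stable pairs $(X,D)$. Its dimension is $10$, $251$, $151700$ for $n=2,3,4$. These varieties were studied earlier by Esser-Totaro-Wang \cite{ETW}, and Singh \cite{Sin} constructed their crepant resolutions.

Let $V^\circ\subset V$ be the open set where $U_t$ is smooth, and let $\dotE_n=[V^\circ/\bG_m]$. For $t\in V^\circ$ the lattice
\[
 H_t=H(X_t)=H^n(U_t,\bZ)
\]
carries a polarized Hodge structure of weight $n$. Over $\bQ$ it is the primitive cohomology of $X_t$. In \cite[\S8]{Ale} Alexeev considers the period map $\Phi\colon\dotE_n\to\mathfrak D/\Gamma$ of the crepant resolutions, where $\Gamma$ is the monodromy group. He shows that $\Phi$ is an immersion for $n\ge3$ and asks whether it is an embedding. His variation of Hodge structure contains $H_\bQ$, so two varieties in the same fiber of $\Phi$ have Hodge-isometric lattices $H$.

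Set $\kappa_3=1$ and
\begin{equation}\label{eq:kappa}
 \kappa_n=\big\lceil\tfrac12\,s_{\lfloor n/2\rfloor-2}\big\rceil
 \qquad\text{for } n\ge4 .
\end{equation}
These numbers grow doubly exponentially. For $n=4,6,8,10,12,14$ they are $1$, $2$, $4$, $22$, $904$, $1631722$. Our main result is:

\begin{maintheorem}\label{main:integral}
For each $n\ge3$ there is a Zariski closed subset $Z\subset\dotE_n$ of codimension at least $\kappa_n$ with the following property. If $[X]\in\dotE_n\setminus Z$ and $[X']\in\dotE_n$ is arbitrary, then every Hodge isometry $H(X)\to H(X')$ is induced by a unique isomorphism $(X,D)\to(X',D')$.

In particular, $\Phi$ is an injective immersion on $\dotE_n\setminus Z$, and the generic Torelli theorem holds for all $n\ge3$.
\end{maintheorem}

There is a version which uses neither the lattice nor the polarization:

\begin{maintheorem}\label{main:rational}
For each $n\ge3$ there is a countable union $Z_\bQ\subset\dotE_n$ of closed subsets of codimension at least $\kappa_n$ with the following property. If $[X]\in\dotE_n\setminus Z_\bQ$ and $[X']\in\dotE_n$, then every isomorphism of rational Hodge structures $H(X)_\bQ\to H(X')_\bQ$ is a rational multiple of one induced by an isomorphism $(X,D)\to(X',D')$.
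\end{maintheorem}

For $n=1$ and $2$ the varieties are elliptic curves and $U\oplus E_8$-polarized K3 surfaces \cite{Bri}. There the global Torelli theorem is classical, while Theorem~\ref{main:rational} fails because of Hecke correspondences. So these correspondences disappear from dimension three on.

Theorem~\ref{main:integral} does not settle Alexeev's question completely, since we do not know if $Z$ can be taken to be empty. The next result shows that a proof of this would have to use the integral structure.

\begin{maintheorem}\label{main:isogenies}
For each $n\ge3$ there is a subvariety $B_n\subset\dotE_n$ such that for every $[X]\in B_n$ there is $[X']\ne[X]$ in $\dotE_n$ with $H(X)_\bQ\simeq H(X')_\bQ$ as Hodge structures. One has $\dim B_3=71$ and $\dim B_n/\dim\cE_n\to1$ as $n\to\infty$.
\end{maintheorem}

Donagi \cite{Don} proved the generic Torelli theorem for most hypersurfaces in an ordinary projective space, with the Calabi-Yau degree among the exceptions. Voisin treated quintic threefolds \cite{Voi99} and later all but finitely many of the cases in which the degree divides the number of variables \cite{Voi22}. See also the appendix to \cite{LZ}. The weighted versions in \cite{SaM,DT} concern other weights and degrees. Hertling \cite{Her} proved a Torelli theorem for the Brieskorn lattices of $\mu$-constant deformations of Brieskorn-Pham singularities with coprime exponents. For $f_0$ this is the part of the unfolding complementary to $V$. For general Calabi-Yau varieties the Torelli theorem fails \cite{Sze,OR}, although there are finiteness results \cite{Ser}.

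Our proof of the generic statement rests on the completeness of $\cE_n$. It forces the differential of a period-preserving correspondence to be regular, and hence triangular for the weights $\delta_I$. Such a correspondence then preserves the critical values of $f_t$, and from these we recover $f_t$. To reach large codimension, we show that two branches of the period image which meet in codimension less than $\kappa_n$ coincide.

\medskip

The paper is organized as follows. Section~\ref{sec:prelim} collects facts about monomials, Jacobian rings and Hodge loci.

In Section~\ref{sec:periods} we study the periods near the discriminant, and in Section~\ref{sec:generic} we prove the generic Torelli theorem.

In Section~\ref{sec:jacobian} we prove a symmetrizer lemma for subspaces of the Jacobian ring. Section~\ref{sec:codim} applies it to prove Theorems~\ref{main:integral} and~\ref{main:rational}.

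Theorem~\ref{main:isogenies} is proved in Section~\ref{sec:isogenies}. From now on the ground field is $\bC$ and $n\ge3$.

\subsection*{Table of notations}

\renewcommand{\arraystretch}{1.2}
\begin{longtable}{ll}
$d_k,\ e_k$ & $d_k=s_0\dotsb s_k=s_{k+1}-1$, $d_{-1}=1$, and $e_k=d/d_k$\\
$\mu$ & Milnor number $\prod_{k=0}^n(s_k-1)$ of $f_0$\\
$t_0$ & constant term of $f_t$\\
$S$ & graded ring $\bC[x_0,\dotsc,x_n,z]$, with $\deg x_k=a_k$, $\deg z=1$\\
$F_t$ & homogenization of $f_t$, an element of $S_d$\\
$J(g)$ & ideal generated by the partial derivatives of $g$\\
$Q,\ R$ & Jacobian algebras $\bC[x]/J(f_t)$ and $S/J(F_t)$\\
$A$ & graded algebra $\oplus_jA^j$, with $A^j=R_{jd}$\\
$\omega_t$ & class of the form $dx_0\dotsb dx_n/df_t$ in $H_{t,\bC}$\\
$\nabla_I,\ \nabla_0$ & Gauss-Manin derivatives along $\pd/\pd t_I$ and $\pd/\pd t_0$
\end{longtable}

\section{Preliminaries}\label{sec:prelim}

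\subsection{Standard monomials}

The recursion for $s_k$ gives
\begin{equation}\label{eq:sylvester}
 a_0+\dotsb+a_k=d-e_k,\qquad |I|\equiv-i_k\pmod{s_k}.
\end{equation}
So standard multi-indices have pairwise different weights, and none has weight $d$. We call $x^Iz^r$ standard if $I$ is. Divisors of such a monomial can be built one variable at a time.

\begin{lemma}\label{lem:divisors}
Let $-1\le m<n$, and let $w=x_{m+1}^{i_{m+1}}\dotsb x_n^{i_n}z^r$ be a standard monomial of degree divisible by $e_m$. For $m\le k\le n$, write the degree of $x_{k+1}^{i_{k+1}}\dotsb x_n^{i_n}z^r$ as $r_ke_k$.
\begin{enumerate}
\item The $r_k$ are integers, and for $k>m$ there are integers $q_k\ge0$ with
\[
 r_{k-1}=i_k+q_k,\qquad r_k=i_k+s_kq_k .
\]
\item Start with an integer $0\le r'_m\le r_m$. For $k=m+1,\dotsc,n$, choose integers $0\le i'_k\le i_k$ and $0\le q'_k\le q_k$ with $i'_k+q'_k=r'_{k-1}$, and put $r'_k=i'_k+s_kq'_k$. Then $z^{r'_n}\prod x_k^{i'_k}$ is a divisor of $w$ of degree $r'_me_m$. The sequences $r'_k$ and $r_k-r'_k$ are nondecreasing, and the number of choices at step $k$ is
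\[
 1+\min(i_k,\ q_k,\ r'_{k-1},\ r_{k-1}-r'_{k-1})\ge1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The number $e_k$ divides $e_m$ and $a_0,\dotsc,a_k$, so $r_k\in\bZ$. Since $e_{k-1}=s_ke_k$ and $a_k=(s_k-1)e_k$, the equality $r_{k-1}e_{k-1}=i_ka_k+r_ke_k$ is equivalent to $r_k=i_k+s_k(r_{k-1}-i_k)$. Then $q_k=r_{k-1}-i_k$ is nonnegative because $r_k\ge0$ and $i_k<s_k$. The same equivalence computes the degree in (2). The remaining assertions are immediate.
\end{proof}

\subsection{The family and its critical values}

We use the following results of Alexeev.

\begin{theorem}[{\cite[\S\S3, 6, 7]{Ale}}]\label{thm:alexeev}
Let $t,t'\in V\setminus0$.
\begin{enumerate}
\item $X_t$ is log canonical with trivial dualizing sheaf, and $D_t\simeq\bP^{n-1}$. If $t\in V^\circ$, then $X_t$ has canonical quotient singularities.
\item The isomorphisms $(X_t,D_t)\to(X_{t'},D_{t'})$ are the maps $x_k\mapsto\lambda^{a_k}x_k$ for which $t'=\lambda t$.
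\end{enumerate}
\end{theorem}

For $t\in V^\circ$ we denote the induced isometry by $\gamma_\lambda\colon H_t\to H_{\lambda t}$. Since $\sum a_k=d-1$, one has
\begin{equation}\label{eq:scaling}
 \gamma_\lambda\,\omega_t=\lambda\,\omega_{\lambda t}.
\end{equation}

The leading form of $\pd f_t/\pd x_k$ is $s_kx_k^{s_k-1}$. So the $\mu$ standard monomials $x^I$ are a basis of $Q$, and modulo $J(f_t)$ a nonstandard monomial is a combination of standard ones of smaller weight. Let $Q_{\le r}$ be the span of the standard monomials of weight $\le r$. We identify $T_tV$ with $Q_{\le d}$ by $\pd/\pd t_I\mapsto x^I$.

Call $t$ \emph{nodal} if $U_t$ has exactly one singular point and this point is an ordinary node.

\begin{lemma}\label{lem:morse}
For general $t$, the polynomial $f_t$ has $\mu$ nondegenerate critical points with distinct critical values. Outside a closed subset of codimension $\ge2$, every point of $V\setminus V^\circ$ is nodal.
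\end{lemma}

\begin{proof}
The first property is open, and it holds for a general polynomial \eqref{eq:f} of the form $\sum h_k(x_k)$. It does not depend on $t_0$. The set $V\setminus V^\circ$ is defined by the determinant of multiplication by $f_t$ on $Q$, which is monic in $t_0$. So the first property holds at a general point of each component of this hypersurface.
\end{proof}

\subsection{The Hodge filtration}

Let $t\in V^\circ$. Then $X_t$ is quasismooth, and $R$ is an Artinian complete intersection with socle in degree $nd$. The Gysin sequence for $D_t\simeq\bP^{n-1}$ identifies $H_{t,\bQ}$ with $H^n_{\rm prim}(X_t,\bQ)$. We write $\la\ ,\ \ra$ for the cup product on it.

\begin{theorem}[Griffiths, Steenbrink; see \cite{Ste,Dol}]\label{thm:griffiths}
Residues of forms with a pole of order $j+1$ along $X_t$ identify $A^j$ with $F^{n-j}/F^{n-j+1}$. With a suitable normalization, the map $A^j\to A^{j+1}$ induced by $\nabla_I$ is multiplication by $x^Iz^{\delta_I}$.
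\end{theorem}

\begin{corollary}\label{cor:immersion}
The algebra $A$ is generated by $A^1$. On a ball in $V^\circ$, the map $t\mapsto\omega_t\in H_\bC$ is an immersion and its values span $H_\bC$.
\end{corollary}

\begin{proof}
The first statement is Lemma~\ref{lem:divisors} with $m=-1$. It implies that the derivatives of $\omega$ of all orders span $H_\bC$, and so the values do. The space $A^1$ is spanned by the $x^Iz^{\delta_I}$ with the single relation $\sum\delta_It_Ix^Iz^{\delta_I}=0$. Thus it is the quotient of $T_tV$ by the Euler vector. By \eqref{eq:scaling}, the derivative of $\omega$ along this vector is $-\omega$.
\end{proof}

\subsection{The locus of Hodge isomorphisms}

Let $\cT$ be the space of triples $(t,t',\gamma)$, where $t,t'\in V^\circ$ and $\gamma\colon H_{t,\bQ}\to H_{t',\bQ}$ is an isomorphism of Hodge structures. It is a locus of Hodge classes in $\Hom(H,H')$, and $\gamma$ is locally constant on it.

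\begin{theorem}[Cattani-Deligne-Kaplan \cite{CDK}]\label{thm:cdk}
$\cT$ is a countable disjoint union of algebraic varieties, each finite over $V^\circ\times V^\circ$. The triples in which $\gamma$ is an isometry of lattices make up finitely many of them.
\end{theorem}

The second statement holds because all isometries have the same norm in $\Hom(H,H')$. We call a triple \emph{trivial} if it equals $(t,\lambda t,r\gamma_\lambda)$ with $r\in\bQ^*$. For a fixed $r$ these triples form a closed subvariety of $\cT$, since $\bG_m$ acts properly on $V^\circ$.

\section{Periods near the discriminant}\label{sec:periods}

By an \emph{arc} we mean a map $t(\tau)$ from a germ of a smooth algebraic curve to $V$, with $t(\tau)\in V^\circ$ for $\tau\ne0$. We measure sections of $H_\bC$ along an arc in a flat frame over a sector. A section has \emph{logarithmic growth} if it is bounded by a power of $\big|\log|\tau|\big|$.

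\subsection{The volume form}

\begin{lemma}\label{lem:growth}
Along an arc with $t(0)\ne0$, the section $\omega$ has logarithmic growth and is not $O(|\tau|^\varepsilon)$ for any $\varepsilon>0$.
\end{lemma}

\begin{proof}
After a base change the monodromy is unipotent. The form $\omega$ generates the relative dualizing sheaf of the family $\mathcal X$ over the arc. By Theorem~\ref{thm:alexeev}(1) and inversion of adjunction, the pair $(\mathcal X,X_{t(0)})$ is log canonical. So the discriminant part of the canonical bundle formula vanishes, and $\omega$ generates the moduli part, which is the canonical extension of $F^n$; see \cite[\S5]{Ale} and \cite{Kol}. This means that $\omega=\exp(N\log\tau)\,v(\tau)$ with $N$ nilpotent, $v$ holomorphic and $v(0)\ne0$.
\end{proof}

\subsection{Derivatives at a nodal fiber}

For $g\in\bC[x]$, let $\sigma_g$ be the section of $H_\bC$ given by the form $g\,dx/df_t$. Then $\omega=\sigma_1$, and
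\begin{equation}\label{eq:derivative}
 \nabla_I\,\omega=\nabla_0\,\sigma_{x^I},
\end{equation}
since both sides are the residue of $-x^Idx/f_t^2$.

Let $t^*$ be nodal, with the node $p$. For $t$ near $t^*$, let $u(t)$ be the critical value of $f_t$ near $p$; note that $\pd u/\pd t_0=1$. Let $\alpha$ be the vanishing cycle, viewed as a cohomology class, and put $\nu=(n-1)/2$. By Picard-Lefschetz theory and the standard expansion of vanishing periods \cite{AGV}, one has
\[
 \pi_g:=\la\sigma_g,\alpha\ra=u^\nu b_g,
\]
where $b_g$ is holomorphic and $b_g(t^*)=Cg(p)$ for a constant $C\ne0$, and
\begin{equation}\label{eq:expansion}
 \sigma_g=
 \begin{cases}
 \eta_g+\epsilon\,\pi_g\,\alpha,\quad\la\eta_g,\alpha\ra=0,& n\text{ even},\\
 \eta_g+\epsilon\,\pi_g\log u\cdot\alpha,& n\text{ odd}.
 \end{cases}
\end{equation}
Here $\eta_g$ is a vector-valued function holomorphic near $t^*$, and $\epsilon\ne0$ is a constant.

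The pairing in the next proof is a form of K.~Saito's residue pairing \cite{SaK}. We verify the properties that we need directly.

\begin{lemma}\label{lem:nodal-torelli}
If $g\ne0$ is a linear combination of the $x^I$ with $I\in\cI_n$, then $\nabla_0\eta_g(t^*)\ne0$.
\end{lemma}

\begin{proof}
For polynomials $g,h$ consider the holomorphic function
\[
 P(g,h)=\la\nabla_0\sigma_g,\ \nabla_0^{n-2}\sigma_h\ra
\]
on $V^\circ$. By \eqref{eq:expansion}, near $t^*$ it differs from $\la\nabla_0\eta_g,\nabla_0^{n-2}\eta_h\ra$ by a constant multiple of
\[
 \nabla_0\pi_g\cdot\nabla_0^{n-2}\pi_h,
 \quad\text{resp.}\quad
 \nabla_0\pi_g\cdot\nabla_0^{n-2}(\pi_h\log u)-\nabla_0(\pi_g\log u)\cdot\nabla_0^{n-2}\pi_h
\]
for $n$ even, resp.\ odd. In the second expression the logarithms cancel. Both expressions involve $n-1=2\nu$ derivatives in total. So they are holomorphic, and their value at $t^*$ is a constant multiple of $b_gb_h$. Thus
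\begin{equation}\label{eq:P-at-node}
 P(g,h)(t^*)=\la\nabla_0\eta_g,\nabla_0^{n-2}\eta_h\ra(t^*)+c\,g(p)h(p),
\end{equation}
with $c$ independent of $g$ and $h$.

By Lemma~\ref{lem:morse} and Hartogs' theorem, $P(g,h)$ is holomorphic on all of $V$. The function $P(x^I,x^J)$ is homogeneous of weight $|I|+|J|-(n-1)d-2$. It therefore vanishes if this weight is negative, and it is constant if the weight is zero. For a standard $I$, the weight is zero when $J=I^*:=(s_k-2-i_k)_k$.

To compute this constant, take $f_t=f_0+t_0$. Then $U_t$ is the Milnor fiber of $f_0$. The $\sigma_{x^I}$ with $I$ standard are a basis of its cohomology, on which $\prod\mu_{s_k}$ acts by the distinct characters $(i_k+1)_k$. Hence $\la\sigma_{x^I},\sigma_{x^{I^*}}\ra\ne0$. Also, $\sigma_{x^I}$ is $t_0^{(|I|-1)/d}$ times a flat section, and the exponent is not an integer by \eqref{eq:sylvester}. So $P(x^I,x^{I^*})\ne0$.

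Now let $g$ be as in the statement, and suppose that $\nabla_0\eta_g(t^*)=0$. We have $P(g,1)=0$ by the weight count, so \eqref{eq:P-at-node} gives $c\,g(p)=0$. Then $P(g,h)(t^*)=0$ for all $h$. But if $x^I$ is the monomial of largest weight in $g$, then $P(g,x^{I^*})$ is a nonzero constant. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:lattice}
Consider an arc such that $t(0)$ is nodal or lies in $V^\circ$. Let $\xi=\sum\xi_I(\tau)\,\pd/\pd t_I$ have meromorphic coefficients. Then $\xi$ is holomorphic iff $\nabla_\xi\omega$ has logarithmic growth.
\end{proposition}

\begin{proof}
For $t(0)\in V^\circ$ this is Corollary~\ref{cor:immersion}, so let $t(0)=t^*$ be nodal. Since $\nu\ge1$, each $\nabla_I\omega$ has logarithmic growth by \eqref{eq:derivative} and \eqref{eq:expansion}. This proves one direction.

For the other, let $\xi=\tau^{-k}(g+O(\tau))$ with $k>0$ and $0\ne g\in Q_{\le d}$. It suffices to show that $\nabla_0\sigma_g$ does not tend to $0$. If $n\ge4$, or if $n=3$ and $g(p)=0$, it tends to $\nabla_0\eta_g(t^*)$, which is nonzero by Lemma~\ref{lem:nodal-torelli}. If $n=3$ and $g(p)\ne0$, it is unbounded.
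\end{proof}

This is the step that fails for K3 surfaces, where $\nu=\frac12$.

\section{The generic Torelli theorem}\label{sec:generic}

\subsection{Recovering a polynomial from its Jacobian algebra}

The following is a filtered version of an argument of Mather-Yau \cite{MY} and Donagi \cite{Don}.

\begin{lemma}\label{lem:mather-yau}
Let $t,t'\in V^\circ$, with Jacobian algebras $Q,Q'$. Suppose that $\rho\colon Q\to Q'$ is an isomorphism of algebras such that $\rho(Q_{\le r})=Q'_{\le r}$ for all $r\le d$, and $c\rho(f_t)=f_{t'}$ in $Q'$ for some $c\in\bC^*$. Then $t'\in\bG_m\,t$.
\end{lemma}

\begin{proof}
For $k\ge1$ the monomial $x_k$ is standard, so $\rho(x_k)=c_kx_k+(\text{lower weight})$ with $c_k\ne0$. In both algebras $x_0=0$. Together with $x_0\mapsto x_0$, these formulas lift $\rho$ to the group $G$ of automorphisms of $\bC[x]$ that preserve the weight filtration. The polynomial $g=c\rho(f_t)$ satisfies
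\[
 J(g)=J(f_{t'})=:J,\qquad g-f_{t'}\in J .
\]

Put $g_s=f_{t'}+s(g-f_{t'})$. For $s$ outside a finite set not containing $0$ or $1$, the leading form of $g_s$ is a sum of nonzero multiples of all the $x_k^{s_k}$. For such $s$, the ideal $J(g_s)\subset J$ has colength $\mu$, so it equals $J$. The tangent space to the orbit $Gg_s$ consists of the sums $\sum h_k\,\pd g_s/\pd x_k$ with $h_k$ of weight $\le a_k$. The leading forms of the partial derivatives are a regular sequence, so this is the space of all elements of $J$ of weight $\le d$. It is independent of $s$ and contains $g-f_{t'}$.

By Mather's lemma \cite[Lemma~3.1]{Mat}, a connected submanifold which is everywhere tangent to orbits of constant dimension lies in one orbit. So $f_{t'}\in Gg$. Then $(X_t,D_t)\simeq(X_{t'},D_{t'})$, and Theorem~\ref{thm:alexeev}(2) applies.
\end{proof}

\subsection{Dominant correspondences}

\begin{theorem}\label{thm:generic}
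An irreducible component $T$ of $\cT$ that dominates the first factor $V^\circ$ consists of trivial triples.
\end{theorem}

\begin{proof}
The group $\bG_m^2$ acts on $T$ through the isometries $\gamma_\lambda$. The ratio $\gamma\omega_t/\omega_{t'}$ is an algebraic function on $T$, because the Gauss-Manin connection is regular. By \eqref{eq:scaling} we have $T\simeq\bG_m\times T_1$, where $T_1$ is defined by
\begin{equation}\label{eq:same-periods}
 \gamma\,\omega_t=\omega_{t'} .
\end{equation}
By Corollary~\ref{cor:immersion}, near a general point $T_1$ is the graph of a biholomorphic map $t'=\phi(t)$. Let $Y$ be the normalization of the closure of the image of $T_1$ in $V\times V$. It carries the diagonal $\bG_m$-action.

\smallskip\noindent
\emph{Step 1: both projections $Y\to V$ are finite.}
The weights are positive, so by symmetry it suffices to exclude a point of $Y$ with $t=0$ and $t'\ne0$. Take a general arc through such a point. After a base change, $t(\tau)=\lambda\,\bar t(\tau)$ with $\lambda=\tau^k$, $k>0$, and $\bar t(0)\ne0$. By \eqref{eq:scaling} and \eqref{eq:same-periods}, in suitable flat frames $\omega_{\bar t}=\tau^k\omega_{t'}$. This contradicts Lemma~\ref{lem:growth}.

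\smallskip\noindent
\emph{Step 2: $d\phi$ is triangular.}
The entries $\psi_{IJ}=\pd t'_I/\pd t_J$ of $\psi=d\phi$ are rational functions on $Y$. Differentiating \eqref{eq:same-periods} gives
\[
 \gamma\,\nabla_\xi\omega_t=\nabla_{\psi\xi}\,\omega_{t'} .
\]
By Step~1 and Lemma~\ref{lem:morse}, at a general point of any prime divisor of $Y$, each of $t$ and $t'$ is nodal or lies in $V^\circ$. Take a general arc through this point and $\xi=\pd/\pd t_J$. Proposition~\ref{prop:lattice}, applied to both sides, shows that $\psi\xi$ has no pole. Since $Y$ is normal, the $\psi_{IJ}$ are regular.

The ring $\bC[Y]$ is a graded domain finite over $\bC[V]$. So it has no elements of negative weight, and only constants in weight zero. The function $\psi_{IJ}$ has weight $\delta_I-\delta_J$. Hence $\psi_{IJ}=0$ for $|I|>|J|$, and the $\psi_{II}$ are nonzero constants. In other words,
\begin{equation}\label{eq:triangular}
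 \psi(Q_{\le r})=Q'_{\le r}\quad\text{for } r\le d,
 \qquad \psi(\pd/\pd t_0)=c\,\pd/\pd t_0,\quad c\in\bC^* .
\end{equation}

\smallskip\noindent
\emph{Step 3: $\phi$ preserves the critical values up to the factor $c$.}
Restrict $\phi$ to a small ball on which both $t$ and $t'$ are general in the sense of Lemma~\ref{lem:morse}. Let $p_i,p'_i$ be the critical points of $f_t,f_{t'}$, and let $u_i,u'_i$ be the critical values. Write $t+s$ for the point obtained by adding $s$ to $t_0$. By \eqref{eq:triangular} we have $\phi(t+s)=t'+cs$, so
\[
 \gamma\,\omega_{t+s}=\omega_{t'+cs}
\]
for small $s$. Continue this identity analytically in $s$. By \eqref{eq:expansion}, the singular points of the left side are exactly the $-u_i$, on every branch. Those of the right side are exactly the $-u'_i/c$. After renumbering, $u'_i\circ\phi=c\,u_i$ on the ball.

\smallskip\noindent
\emph{Step 4: conclusion.}
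For $g\in Q_{\le d}=T_tV$ one has $du_i(g)=g(p_i)$. Differentiating the last identity gives $(\psi g)(p'_i)=c\,g(p_i)$. The algebras $Q$ and $Q'$ are the algebras of functions on the two critical sets. Let $\rho\colon Q\to Q'$ be the isomorphism which matches $p_i$ with $p'_i$. Then $\psi=c\rho$ on $Q_{\le d}$, and $c\rho(f_t)=f_{t'}$. By \eqref{eq:triangular} and Lemma~\ref{lem:mather-yau}, $\phi(t)=\lambda(t)\,t$, where we can take $\lambda$ holomorphic after shrinking the ball.

Now $\gamma_{\lambda(t)}^{-1}\gamma$ is a constant automorphism of $H_\bQ$, and every $\omega_t$ is an eigenvector of it. The eigenvalue is constant by continuity. The $\omega_t$ span $H_\bC$, so this automorphism is a scalar $r\in\bQ^*$. Thus an open subset of $T$ consists of triples $(t,\lambda t,r\gamma_\lambda)$, and then so does all of $T$.
\end{proof}

\section{Subspaces of the Jacobian ring}\label{sec:jacobian}

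In this section $t$ is an arbitrary point of $V^\circ$, and $F=F_t$.

\subsection{The rank of multiplication}

The first step of the next proof bounds a Gorenstein ideal by a regular sequence of low degree. This device is familiar from Noether-Lefschetz theory \cite{Otw}. Here it works only away from the divisor at infinity, and the second step takes care of that divisor.

\begin{proposition}\label{prop:rank}
Let $m\ge0$ and $e=e_m$. Let $q\ge0$ and $q'>0$ be multiples of $e$ with $q+q'<(n-m-1)d$. Then $\dim S_{q'}v\ge s_{m+1}$ for every nonzero $v\in R_q$.
\end{proposition}

\begin{proof}
It suffices to treat $q'=e$. Indeed, that case allows us to multiply $v$ repeatedly by elements of $S_e$, keeping it nonzero, until its degree is $q+q'-e$. So assume that $q'=e$. Then
\begin{equation}\label{eq:room}
 nd-q\ge(m+1)d+2e .
\end{equation}
Suppose that $\dim S_ev\le d_m=s_{m+1}-1$.

\smallskip\noindent
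\emph{Step 1: $z^ev=0$.}
Assume otherwise. For $k\ge m+2$ we have $d_m^2<s_k$, that is, $d_ma_k<e$. Some nontrivial linear combination of the monomials $x_k^iz^{e-ia_k}$, $0\le i\le d_m$, kills $v$. So $z^ev$ is killed by a homogeneous polynomial $p_k(x_k,z)$ which is monic in $x_k$, of degree between $1$ and $d_m$ in $x_k$.

Modulo $z$, the polynomials $\pd F/\pd x_k$ for $k\le m+1$ and $p_k$ for $k\ge m+2$ are nonzero multiples of powers of the $x_k$. So they cut out finitely many points of the weighted projective space, all with $z\ne0$. By quasismoothness, a general element of $J(F)_d$ vanishes at none of them. We obtain a regular sequence of length $n+2$ which kills $z^ev$. By \eqref{eq:sylvester}, the socle degree of its quotient ring is at most
\begin{align*}
 \sum_{k\le m+1}(d-2a_k)&+\sum_{k\ge m+2}(d_m-1)a_k+(d-1)\\
 &<md+2e_{m+1}+(d_m-1)e_{m+1}+d=(m+1)d+e .
\end{align*}
On the other hand, $R$ is Gorenstein, so $S_{nd-q-e}\,z^ev\ne0$. This contradicts \eqref{eq:room}.

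\smallskip\noindent
\emph{Step 2: counting divisors.}
Among the monomials $w$ of degree $nd-q$ with $wv\ne0$, choose $w=x^Iz^r$ with $r$ maximal. Then $w$ is standard, and $r<e$ by Step~1.

Let $g_1,g_2,\dotsc$ be the divisors of $w$ of degree $e$. They are standard, so their exponents of $z$ are pairwise different. The elements $g_iv$ are linearly independent. Indeed, given a relation, let $g_i$ be the term in it with the smallest exponent of $z$. Multiplying by $w/g_i$ kills all other terms and gives $wv=0$. So it remains to find $s_{m+1}$ such divisors.

The part of $w$ in the variables $x_0,\dotsc,x_m$ has degree divisible by $e$ and at most $\sum_{k\le m}(d-2a_k)=(m-1)d+2e$. So the remaining part has degree divisible by $e$, and at least $2d$ by \eqref{eq:room}. Apply Lemma~\ref{lem:divisors} to it, and put $\beta_k=r_k/d_k$. Then
\[
 \beta_m\ge2,\qquad \beta_n=r/d<1,\qquad
 \beta_{k-1}-\beta_k=i_k/s_k,\qquad q_k=\lfloor\beta_kd_{k-1}\rfloor .
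\]
In particular, $\beta_{m+1}\ge1+2/s_{m+1}$ and $q_{m+1}\ge d_m\ge2$.

The indices $k\ge m+2$ with $i_k<d_m$ together lower $\beta$ by less than $d_m/d_{m+1}=1/s_{m+1}$. So there is an index $k\ge m+2$ with $i_k\ge d_m$. For the first such $k$ we have $\beta_k>1/s_{m+1}$, and hence $q_k\ge d_{k-1}/s_{m+1}\ge d_m$.

In Lemma~\ref{lem:divisors}(2) take $r'_m=1$ and $(i'_{m+1},q'_{m+1})=(0,1)$. Then $r'_{m+1}$ and $r_{m+1}-r'_{m+1}$ are both at least $s_{m+1}$. Whatever choices are made next, the same holds for $r'_{k-1}$ and $r_{k-1}-r'_{k-1}$. So there are at least $1+d_m=s_{m+1}$ choices at step $k$. They lead to different divisors of degree $e$, a contradiction.
\end{proof}

\subsection{A symmetrizer lemma}

The next statement is a variant of Donagi's symmetrizer lemma \cite{Don}, in which only a subspace of $A^1$ is allowed to act.

\begin{proposition}\label{prop:symmetrizer}
Let $n\ge6$, and let $W\subset A^1$ be a subspace of codimension $c<\kappa_n$. Let $E\colon A\to A$ be a linear map of degree $1$ which commutes with multiplication by $W$ and satisfies $E(1)=0$. Then $E=0$.
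\end{proposition}

\begin{proof}
Put $m=\lfloor n/2\rfloor-3$, $e=e_m$ and $l=n-m-4=\lfloor(n-1)/2\rfloor$. By \eqref{eq:kappa} we have $2c<s_{m+1}$. We also write $W$ for its preimage in $S_d$.

We first show by induction that $E(A^j)=0$ for $j\le l$. Let $1\le j\le l$. By Lemma~\ref{lem:divisors}, a standard monomial of degree $jd$ has a divisor of degree $d$. This divisor is standard, so it is divisible by $z$. Its part in the variables $x_{m+1},\dotsc,x_n,z$ thus has positive degree divisible by $e$, and in turn has a divisor of degree $e$. So $A^j$ is spanned by the products $ghb$ with $g\in S_e$, $h\in S_{d-e}$ and $b\in A^{j-1}$.

Put $v=E(ghb)\in A^{j+1}$. The elements $g'\in S_e$ with $g'h\in W$ form a subspace of codimension $\le c$. Fix one of them. The elements $h'\in S_{d-e}$ with $gh'\in W$ and $g'h'\in W$ form a subspace of codimension $\le2c$, and for them
\[
 g'h'\,v=E(g'h'ghb)=(gh')(g'h)\,E(b)=0 .
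\]
So $\dim S_{d-e}\,g'v\le2c$. Since $j+2<n-m-1$, Proposition~\ref{prop:rank} gives $g'v=0$. Then $\dim S_ev\le c$, and the same proposition gives $v=0$.

Let $E^*$ be the adjoint of $E$ for the perfect pairings $A^j\times A^{n-j}\to A^n$. It has degree $1$ and commutes with $W$. Put $a=E^*(1)\in A^1$. By what we have proved, $E^*-a$ vanishes on $A^j$ for $j\le l$. Hence $E$ is multiplication by $a$ on $A^j$ for $j\ge n-1-l$, and in particular for $j\ge l+1$.

For $w\in W$ and $b\in A^l$ we get $awb=E(wb)=wE(b)=0$. As $A$ is generated by $A^1$ and $l\le n-2$, this implies $awA^{n-2}=0$, so $aw=0$. Thus $\dim S_da\le c$, and $a=0$ by Proposition~\ref{prop:rank}. Therefore $E=0$.
\end{proof}

\section{The Torelli theorem in large codimension}\label{sec:codim}

We use the local description of horizontal submanifolds from \cite{CKT}.

\begin{theorem}\label{thm:components}
Let $T$ be an irreducible component of $\cT$ whose image in the first factor $V^\circ$ has codimension $c<\kappa_n$. Then $T$ consists of trivial triples.
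\end{theorem}

\begin{proof}
By Theorem~\ref{thm:generic} it suffices to exclude $0<c<\kappa_n$. In that case $n\ge6$. Take a general point $(t,t',\gamma)$ of $T$, lying on no other component, and use $\gamma$ to identify $H_{t',\bC}$ with $H_{t,\bC}$. The Hodge filtrations near $t$ and near $t'$ form two smooth germs $M$ and $M'$ of dimension $\dim\cE_n$ in the flag variety of this vector space. They have a common base point $o$, and both contain a smooth germ $B$ of codimension $c$. We will show that $M=M'$. Then $T$ dominates $V^\circ$, which is a contradiction.

Split the flag $o$ by a grading $H_{t,\bC}=\oplus A^j$. A nearby flag is uniquely of the form $\Theta\cdot o$, where $\Theta=1+\theta+\theta_2+\dotsb$, the map $\theta$ has degree $1$, and $\theta_i$ has degree $i$. On $M$, Griffiths transversality says that $\Theta^{-1}d\Theta$ has pure degree $1$. Hence
\begin{equation}\label{eq:horizontal}
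 \Theta^{-1}d\Theta=d\theta,\qquad d\theta\wedge d\theta=0,
\end{equation}
where the second equation is the derivative of the first. In particular, $\theta$ determines $\Theta$. The function $y=\theta(1)\in A^1$ is a system of local coordinates on $M$. The same holds for $M'$. So the two germs are given by functions $\theta(y)$ and $\theta'(y)$ on one ball in $A^1$, and these functions agree on $B$.

Suppose that $\theta'\ne\theta$. Choose coordinates $(v,w)$ on the ball so that $B=(v=0)$. Let $k\ge1$ be the order of vanishing of $\theta'-\theta$ along $B$, and write
\[
 \theta'-\theta=\sum_{K}E_K(w)\,v^K+O(|v|^{k+1}),
\]
where $v^K$ runs over the monomials of degree $k$. Since $\theta(1)=\theta'(1)=y$, we have $E_K(w)(1)=0$. By \eqref{eq:horizontal},
\[
 0=[\pd_{w_i}\theta',\pd_{v_j}\theta']-[\pd_{w_i}\theta,\pd_{v_j}\theta]
 =[\pd_{w_i}\theta,\ \pd_{v_j}(\theta'-\theta)]+O(|v|^k).
\]
The terms of degree $k-1$ in $v$ show that each $E_K(w)$ commutes with all the operators $\pd_{w_i}\theta(0,w)$.

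At a point of $B$, the map $\Theta$ identifies $\oplus A^j$ with the associated graded space of the Hodge filtration at that point. By Theorem~\ref{thm:griffiths}, the latter is the algebra $A$ of the corresponding hypersurface. The operators $\pd_{w_i}\theta$ become multiplications by a basis of a subspace of codimension $c$ in $A^1$. Proposition~\ref{prop:symmetrizer} now gives $E_K(w)=0$ for all $K$ and $w$, contrary to the choice of $k$. So $\theta'=\theta$ and $M'=M$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:integral} and~\ref{main:rational}]
Consider the irreducible components of $\cT$ which contain a nontrivial triple. By Theorem~\ref{thm:components}, the closures of their images in the first factor have codimension $\ge\kappa_n$. These closures are $\bG_m$-invariant, and their union defines $Z_\bQ$. This proves Theorem~\ref{main:rational}.

To define $Z$, use only the components on which $\gamma$ is an isometry of lattices. By Theorem~\ref{thm:cdk} there are finitely many, so $Z$ is closed. For $[X_t]\notin Z$, a Hodge isometry $H_t\to H_{t'}$ equals $r\gamma_\lambda$, and necessarily $r=\pm1$.

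Since $i_0=0$ for standard $I$, all the $\delta_I$ are even, and $-1\in\bG_m$ acts trivially on $V$. By \eqref{eq:scaling} and Corollary~\ref{cor:immersion} we have $\gamma_{-1}=-1$. So the isometry is $\gamma_{\pm\lambda}$. The isomorphism inducing it is unique by \eqref{eq:scaling} and Theorem~\ref{thm:alexeev}(2).
\end{proof}

\section{Varieties with the same rational Hodge structure}\label{sec:isogenies}

We use a classical pair of polynomials of degree $s_2=7$, see \cite{CC}. Smith \cite{Smi} used such pairs to construct isogenies of Jacobians.

Let $K$ be the Klein quartic and $G=\mathrm{GL}_3(\mathbb F_2)$ its automorphism group. The cover $K\to K/G=\bP^1$ has three branch points, of orders $2,3,7$. Put the last one at infinity. Let $G_1$ and $G_2$ be the stabilizers of a point and of a line in the Fano plane. They are not conjugate. However, a matrix and its transpose fix the same number of vectors, so
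\begin{equation}\label{eq:gassmann}
 \bQ[G/G_1]\simeq\bQ[G/G_2]\quad\text{as $G$-modules}.
\end{equation}

The local monodromies of $K/G_i\to\bP^1$ have cycle types $1^32^2$, $1^13^2$ and $7$. By the Riemann-Hurwitz formula, these covers are given by polynomials $h_1,h_2$ of degree $7$. Choose the coordinates on $K/G_i$ so that the $h_i$ are monic and have no term of degree $6$. Since $G_1$ and $G_2$ are not conjugate, $h_2$ is not obtained from $h_1$ by a linear change of the variable.

\begin{proof}[Proof of Theorem~\ref{main:isogenies}]
Let $M_n$ be the number of $I\in\cI_n$ with $i_2=0$. Take a general polynomial
\[
 g=\sum_{k\ne2}x_k^{s_k}+\sum_{I\in\cI_n,\ i_2=0}t_Ix^I ,
\]
and put $f^{(i)}=h_i(x_2)+g$ for $i=1,2$. These polynomials have the form \eqref{eq:f}, and their zero sets $U^{(i)}$ are smooth.

Let $\widetilde U$ be the fiber product of $-g\colon\bA^n\to\bP^1$ and $K\to\bP^1$. Then $U^{(i)}=\widetilde U/G_i$, so
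\[
 H^n(U^{(i)},\bQ)=\Hom_G\big(\bQ[G/G_i],\,H^n(\widetilde U,\bQ)\big)
\]
as mixed Hodge structures. By \eqref{eq:gassmann} the two Hodge structures are isomorphic.

Suppose that some $\lambda\in\bG_m$ takes $f^{(1)}$ to $f^{(2)}$. The coefficients of $x_1$, $x_3$ and $x_1x_3$ give
\[
 \lambda^{d-a_1}=\lambda^{d-a_3}=\lambda^{d-a_1-a_3}=1 .
\]
So $\lambda^d=1$ and $h_2(x)=h_1(\lambda^{-a_2}x)$, which is impossible. Thus the two points of $\dotE_n$ are different.

The cover $h_1$ is not cyclic, so $h_1$ has a term of degree between $1$ and $5$. It follows that the map $g\mapsto[f^{(1)}]$ has finite fibers. Its image contains a subvariety $B_n$ of dimension $M_n$ with the required property. For $n=3$ there are $42$ indices with $i_1=0$ and $29$ with $i_1=1$, so $M_3=71$.

Finally, let $N(\sigma)$ be the number of $(i_3,\dotsc,i_n)\in\bZ_{\ge0}^{n-2}$ with $\sum i_k/s_k<\sigma$. Since $\sum_{k\ge3}1/s_k<1/42$, a comparison of volumes gives
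\[
 \sigma^{n-2}\le\frac{(n-2)!}{s_3\dotsb s_n}\,N(\sigma)\le\Big(\sigma+\frac1{42}\Big)^{n-2}.
\]
One has $M_n\ge N(\frac{41}{43})$. There are $10$ pairs $(i_1,i_2)$ with $i_2>0$, so $|\cI_n|-M_n\le10\,N(\frac67)$. Since $\frac67+\frac1{42}<\frac{41}{43}$, we get $M_n/|\cI_n|\to1$. As $\dim\cE_n=|\cI_n|-1$, this completes the proof.
\end{proof}

\begin{question}
Can the set $Z$ in Theorem~\ref{main:integral} be taken to be finite, or even empty?
\end{question}

\end{document}
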